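\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\newcommand\DL[1]{\mathcal{D}^{#1}_{L^{1}_{\omega}}}
\newcommand\Bp{\mathcal{B}^{\prime\ast}_{\omega}}
\newcommand\Bdot{\dot{\mathcal{B}}^{\prime\ast}_{\omega}}
\newcommand\GS{\mathcal{S}^{(M_p)}_{(A_p)}(\mathbb{R}^d)}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\none[1]{\lVert#1\rVert_{L^{1}_{\omega}}}
\newcommand\ninf[1]{\lVert#1\rVert_{L^{\infty}_{\omega}}}
\newcommand\ev[2]{\langle#1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Ultradistributions vanishing at infinity]{On the first structure theorem for ultradistributions vanishing at infinity}
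\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{\emph{Primary.} 46F05. \emph{Secondary.} 46A22, 46E10.}
\keywords{Ultradistributions vanishing at infinity; the first structure theorem; the Hahn--Banach theorem}

\begin{abstract}
We give a short proof of the first structure theorem of Debrouwere, Neyt, and Vindas for the weighted space $\Bdot$ of ultradistributions vanishing at infinity. It rests on the Hahn--Banach theorem, a mollifier, and a telescoping series, and it covers the Beurling and Roumieu cases, quasianalytic or not.
\end{abstract}

\maketitle

\section{Introduction}

The distributions vanishing at infinity, which go back to Schwartz \cite{Schwartz}, are the finite sums of derivatives of continuous functions that tend to zero at infinity. For ultradistributions, finite sums have to give way to series. The parametrix method provides such representations \cite{D-P-P-V} when the weight sequence satisfies Komatsu's conditions $(M.1)$, $(M.2)$, and $(M.3)$ \cite{Komatsu}. Under milder conditions, Neyt and Vindas \cite{N-V} described the bounded ultradistributions, and Debrouwere, Neyt, and Vindas \cite{D-N-V} then treated those vanishing at infinity.

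The aim of this note is to give an elementary proof of the latter result \cite[Theorem 1]{D-N-V}, which reads as follows. The notation is explained in Sections \ref{sect-prelim} and \ref{sect-spaces}.

\begin{theorem}\label{t:main}
Suppose that the weight sequence $M_p$ fulfills $(M.1)$ and $(M.2)'$, and that $M_p$ and the weight function $\omega$ satisfy Assumption \ref{assumption}. Each $f\in\Bdot$ can then be written as
\[
f=\sum_{\alpha\in\N^d}f_\alpha^{(\alpha)},
\]
where the $f_\alpha$ are continuous functions on $\R^d$ with $f_\alpha(x)/\omega(x)\to0$ as $|x|\to\infty$, and
\[
\sup_{\alpha\in\N^d}\sup_{x\in\R^d}\frac{\ell^{|\alpha|}M_\alpha|f_\alpha(x)|}{\omega(x)}<\infty
\]
for some $\ell>0$ (for all $\ell>0$).
\end{theorem}

The proof in \cite{D-N-V} applies a surjectivity criterion for locally convex spaces to the mapping $(f_\alpha)\mapsto\sum f_\alpha^{(\alpha)}$. This requires the strong dual of $\Bdot$ and several of its linear topological properties. These are found through the short-time Fourier transform, tensor product descriptions of weighted inductive limits, and De Wilde's open mapping theorem. Neyt \cite{Neyt} later extended the same method to convolutors of translation-modulation invariant Banach spaces.

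None of these tools is needed here. The idea is to apply duality to the test functions that approximate $f$, one norm at a time. By the Hahn--Banach theorem, a test function with small dual norm is a \emph{finite} sum of derivatives of small \emph{test functions} (Lemma \ref{l:finite}). We write $f$ as a telescoping series of such functions, decompose each term, and add up the coefficients. The resulting $f_\alpha$ are continuous and vanish at infinity because they are limits of test functions in the weighted supremum norm. The test functions are merely of class $C^\infty$, so quasianalyticity is no obstacle.

The ingredients have precedents. Lemma \ref{l:finite} is in the spirit of the duality arguments that yield continuous solutions of $\operatorname{div}v=F$ \cite{B-B,DP-P,DP-T}. The summation of successive corrections comes from the classical proof of the open mapping theorem. The two mollifier estimates in Proposition \ref{p:approx}, which are needed only in the Beurling case, were used in \cite[Lemma 2]{D-N-V} to establish quasinormability; we include their proofs.

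The plan of the note is as follows. Section \ref{sect-prelim} fixes the notation and a mollifier. In Section \ref{sect-spaces} we recall the definition of $\Bdot$ and approximate its elements in norm by test functions. Theorem \ref{t:main} is proved in Section \ref{sect-main}, where we also observe that some of its hypotheses may be dropped.

\section{Preliminaries}\label{sect-prelim}

We write $C_c(\R^d)$ for the space of continuous functions with compact support and $\D(\R^d)=C_c(\R^d)\cap C^\infty(\R^d)$. By a \emph{weight sequence} we mean a positive sequence $(M_p)_{p\in\N}$ with $M_p/M_{p-1}\to\infty$, and $M_\alpha$ stands for $M_{|\alpha|}$ if $\alpha\in\N^d$. Two conditions will occur:
\begin{description}
\item[$(M.1)$] $M_p^2\le M_{p-1}M_{p+1}$ for all $p\ge1$;
\item[$(M.2)'$] there are $C_0,H\ge1$ with $M_{p+1}\le C_0H^pM_p$ for all $p\in\N$.
\end{description}
The first one implies $M_pM_q\le M_0M_{p+q}$. The symbol $\ast$ stands for $(M_p)$ in the Beurling case and for $\{M_p\}$ in the Roumieu case. Where the two cases differ, the Roumieu version is given in parentheses.

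The \emph{associated function} $A$ of a weight sequence $A_p$ is determined by
\[
e^{A(t)}=\sup_{p\in\N}\frac{|t|^pA_0}{A_p},\qquad t\in\R^d.
\]
It is non-negative and non-decreasing in $|t|$. If $A_p$ satisfies $(M.2)'$, a shift of the index gives $|t|e^{A(t)}\le C_0e^{A(Ht)}$, and hence
\begin{equation}\label{eq:shift}
(1+|t|)e^{A(t)}\le(1+C_0)e^{A(Ht)}.
\end{equation}
The Gelfand--Shilov space $\GS$ consists of those $\psi\in C^\infty(\R^d)$ for which
\[
\sup_{\alpha\in\N^d}\sup_{t\in\R^d}\frac{|\psi^{(\alpha)}(t)|e^{A(qt)}}{r^{|\alpha|}M_\alpha}<\infty,\qquad\forall q,r>0.
\]
Its only role will be to supply a mollifier.

\begin{lemma}\label{l:mollifier}
Let $M_p$ satisfy $(M.1)$, let $A_p$ satisfy $(M.2)'$, and let $\GS\neq\{0\}$. There is a non-negative $\chi\in C^\infty(\R^d)$ with integral $1$ such that, for all $\lambda\ge1$ and $r>0$,
\[
|\chi^{(\alpha)}(t)|e^{A(\lambda t)}\le C_{\lambda,r}\,\frac{r^{|\alpha|}M_\alpha}{(1+|t|)^{d+2}},\qquad\alpha\in\N^d,\ t\in\R^d.
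\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:shift} $d+2$ times shows that every element of $\GS$ obeys such bounds. This space is closed under products, by the Leibniz rule and $M_pM_q\le M_0M_{p+q}$. Thus we may take $\chi=\psi\overline{\psi}/\norm{\psi}_{L^2}^2$ with any non-zero $\psi\in\GS$.
\end{proof}

\section{The spaces $\DL{\ast}$ and $\Bdot$}\label{sect-spaces}

The definitions in this section are those of \cite{D-N-V}. A \emph{weight function} is a measurable $\omega:\R^d\to(0,\infty)$ that is locally bounded together with $1/\omega$.

\begin{assumption}\label{assumption}
For some weight sequence $A_p$ with $(M.1)$ and $(M.2)'$, one has $\GS\ne\{0\}$ and, for some $\lambda>0$ (for all $\lambda>0$), there is $C>0$ such that
\[
\omega(x+t)\le C\omega(x)e^{A(\lambda t)},\qquad x,t\in\R^d.
\]
\end{assumption}

From now on, $M_p$ and $\omega$ are as in Theorem \ref{t:main}, and $C_0,H$ are the constants in $(M.2)'$ for $M_p$. Put $\none{\varphi}=\int_{\R^d}|\varphi|\omega\,dx$. For $\ell>0$, let $\DL{M_p,\ell}$ be the space of all $\varphi\in C^\infty(\R^d)$ with finite norm
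\[
\norm{\varphi}_\ell:=\sup_{\alpha\in\N^d}\frac{\none{\varphi^{(\alpha)}}}{\ell^{|\alpha|}M_\alpha},
\]
and let $U_\ell$ be its closed unit ball. Set
\[
\DL{(M_p)}:=\varprojlim_{\ell\to0^+}\DL{M_p,\ell},\qquad\DL{\{M_p\}}:=\varinjlim_{\ell\to\infty}\DL{M_p,\ell}.
\]
Then $\Bp$ is the strong dual of $\DL{\ast}$, and $\Bdot$ is the closure of $C_c(\R^d)$ in $\Bp$. In other words, $f\in\Bp$ lies in $\Bdot$ precisely when it can be approximated by elements of $C_c(\R^d)$ uniformly on any given bounded subset of $\DL{\ast}$. Functions and their derivatives act in the usual way,
\[
\ev{g^{(\alpha)}}{\varphi}=(-1)^{|\alpha|}\int_{\R^d}g(x)\varphi^{(\alpha)}(x)\,dx.
\]

The function $\widetilde\omega(x)=\int_{|t|\le1}\omega(x+t)\,dt$ is continuous, and $\widetilde\omega/\omega$ lies between two positive constants by Assumption \ref{assumption}. Passing from $\omega$ to $\widetilde\omega$ affects neither the above spaces nor the hypotheses and conclusion of Theorem \ref{t:main}. \emph{We therefore assume that $\omega$ is continuous.}

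Let $C_{0,\omega}(\R^d)$ be the Banach space of continuous functions $g$ such that $g/\omega$ tends to $0$ at infinity, with norm $\ninf{g}=\sup|g|/\omega$. It contains $\D(\R^d)$ as a dense subspace. For a linear functional $f$ on $\DL{M_p,\ell}$ we write
\[
\norm{f}'_\ell:=\sup_{\varphi\in U_\ell}|\ev{f}{\varphi}|.
\]
This quantity is non-decreasing in $\ell$, and
\begin{equation}\label{eq:trivial}
\norm{g}'_\ell\le M_0\ninf{g},\qquad g\in C_{0,\omega}(\R^d).
\end{equation}

We now express the approximation in the definition of $\Bdot$ in terms of these quantities.

\begin{proposition}\label{p:approx}
Let $f\in\Bdot$. For some $\ell>0$ (for all $\ell>0$), $f$ extends (restricts) to a linear functional on $\DL{M_p,\ell}$, again denoted by $f$, such that
\[
\inf_{g\in\D(\R^d)}\norm{f-g}'_\ell=0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:trivial}, it is enough to approximate $f$ by elements of $C_{0,\omega}(\R^d)$. In the Roumieu case this is possible by definition, since each $U_\ell$ is bounded in $\DL{\{M_p\}}$.

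Consider the Beurling case. By continuity, there are $\ell,C_f>0$ with $|\ev{f}{\varphi}|\le C_f\norm{\varphi}_{H\ell}$ on $\DL{(M_p)}$. The Hahn--Banach theorem extends $f$, with the same bound, to $\DL{M_p,H\ell}\supseteq\DL{M_p,\ell}$. Write $v(t)=Ce^{A(\lambda t)}$, with $C$ and $\lambda\ge1$ as in Assumption \ref{assumption}. Then
\begin{equation}\label{eq:translate}
\none{u(\,\cdot-\tau t)}\le v(t)\none{u},\qquad t\in\R^d,\ 0\le\tau\le1.
\end{equation}
Take $\chi$ from Lemma \ref{l:mollifier}, so that $K:=\int_{\R^d}(1+|t|)v(t)\chi(t)\,dt<\infty$. Fix $\varepsilon\in(0,1]$ and put $\chi_\varepsilon=\varepsilon^{-d}\chi(\,\cdot/\varepsilon)$. For $\varphi\in U_\ell$ let
\[
\varphi_\varepsilon(x):=\int_{\R^d}\varphi(y)\chi_\varepsilon(x-y)\,dy=\int_{\R^d}\varphi(x-\varepsilon t)\chi(t)\,dt.
\]
Since $|\chi_\varepsilon^{(\alpha)}(x-y)|\le C_{\alpha,\varepsilon}/v(x-y)\le C_{\alpha,\varepsilon}\,\omega(y)/\omega(x)$, this convolution is smooth, and its derivatives may be placed on either factor.

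We first place them on $\chi_\varepsilon$. By \eqref{eq:translate} and Lemma \ref{l:mollifier}, for every $r>0$,
\[
\none{\varphi_\varepsilon^{(\alpha)}}\le M_0\,\varepsilon^{-|\alpha|}\int_{\R^d}|\chi^{(\alpha)}(t)|v(t)\,dt\le C_r(r/\varepsilon)^{|\alpha|}M_\alpha.
\]
Hence $\{\varphi_\varepsilon:\varphi\in U_\ell\}$ is bounded in $\DL{(M_p)}$, and there is $h\in C_c(\R^d)$ such that
\begin{equation}\label{eq:first}
|\ev{f-h}{\varphi_\varepsilon}|\le\varepsilon,\qquad\varphi\in U_\ell.
\end{equation}

Next, we place them on $\varphi$. Applying $u(x)-u(x-\varepsilon t)=\int_0^\varepsilon t\cdot\nabla u(x-\tau t)\,d\tau$ to $u=\varphi^{(\alpha)}$ and using \eqref{eq:translate}, we find
\begin{equation}\label{eq:second}
\none{(\varphi-\varphi_\varepsilon)^{(\alpha)}}\le\varepsilon Kd\,\ell^{|\alpha|+1}M_{|\alpha|+1}.
\end{equation}
Thus $\norm{\varphi-\varphi_\varepsilon}_{H\ell}\le\varepsilon Kd\ell C_0$ by $(M.2)'$.

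Finally, let $g(x)=\int_{\R^d}h(x+\varepsilon t)\chi(t)\,dt$. As $|h(x+\varepsilon t)|/\omega(x)\le\ninf{h}v(t)$, dominated convergence gives $g\in C_{0,\omega}(\R^d)$, and Fubini's theorem gives $\ev{g}{\varphi}=\ev{h}{\varphi_\varepsilon}$. In view of \eqref{eq:first}, for all $\varphi\in U_\ell$,
\[
|\ev{f-g}{\varphi}|\le|\ev{f}{\varphi-\varphi_\varepsilon}|+|\ev{f-h}{\varphi_\varepsilon}|\le(C_fKd\ell C_0+1)\,\varepsilon.
\]
The constant does not depend on $\varepsilon$, so the proof is complete.
\end{proof}

\section{The structure of $\Bdot$}\label{sect-main}

We begin with a quantitative form of Theorem \ref{t:main} for test functions.

\begin{lemma}\label{l:finite}
Let $\ell,\delta>0$ and let $g\in\D(\R^d)$ satisfy $\norm{g}'_\ell<\delta$. There are $g_\alpha\in\D(\R^d)$, only finitely many of them non-zero, such that
\[
g=\sum_{\alpha}g_\alpha^{(\alpha)}\qquad\text{and}\qquad\sum_\alpha\ell^{|\alpha|}M_\alpha\ninf{g_\alpha}<\delta.
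\]
\end{lemma}

\begin{proof}
Define a seminorm on $\D(\R^d)$ by
\[
N(h):=\inf\Big\{\sum_\alpha\ell^{|\alpha|}M_\alpha\ninf{h_\alpha}\ :\ h=\sum_\alpha h_\alpha^{(\alpha)}\Big\},
\]
where the sums are finite and $h_\alpha\in\D(\R^d)$. We must show that $N(g)<\delta$. The Hahn--Banach theorem provides a linear functional $\varphi$ on $\D(\R^d)$ with $\ev{\varphi}{g}=N(g)$ and $|\ev{\varphi}{h}|\le N(h)$ for all $h$. In particular,
\begin{equation}\label{eq:order0}
|\ev{\varphi}{h^{(\alpha)}}|\le\ell^{|\alpha|}M_\alpha\ninf{h},\qquad h\in\D(\R^d),\ \alpha\in\N^d.
\end{equation}
So $\varphi$ and all its derivatives are distributions of order zero. This forces $\varphi\in C^\infty(\R^d)$. Indeed, for $\theta\in\D(\R^d)$, each derivative of $\theta\varphi$ has order zero and compact support, and hence a bounded Fourier transform. Therefore $\widehat{\theta\varphi}$ decreases rapidly and $\theta\varphi$ is smooth.

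Now \eqref{eq:order0} reads $|\int\varphi^{(\alpha)}h\,dx|\le\ell^{|\alpha|}M_\alpha\ninf{h}$, and by regularization this holds for all $h\in C_c(\R^d)$. Take
\[
h=\frac{\theta\,\omega\,\overline{\varphi^{(\alpha)}}}{|\varphi^{(\alpha)}|+\eta},\qquad\eta>0,\quad\theta\in C_c(\R^d),\quad0\le\theta\le1.
\]
Letting $\eta\downarrow0$ and $\theta\uparrow1$, we get $\none{\varphi^{(\alpha)}}\le\ell^{|\alpha|}M_\alpha$. Thus $\varphi\in U_\ell$, and
\[
N(g)=\int_{\R^d}g\varphi\,dx\le\norm{g}'_\ell<\delta.\qedhere
\]
\end{proof}

It remains to sum a telescoping series.

\begin{proof}[Proof of Theorem \ref{t:main}]
In the Beurling case, fix $\ell$ and the extension of $f$ as in Proposition \ref{p:approx}, and put $\ell_n=\ell$ for all $n\ge1$. In the Roumieu case, put $\ell_n=n$. Proposition \ref{p:approx} yields $g_n\in\D(\R^d)$ with $\norm{f-g_n}'_{\ell_n}<2^{-n-1}$. As $\ell_n\le\ell_{n+1}$, we have $\norm{g_{n+1}-g_n}'_{\ell_n}<2^{-n}$. Lemma \ref{l:finite} therefore gives finite decompositions
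\[
g_{n+1}-g_n=\sum_\alpha g_{n,\alpha}^{(\alpha)},\qquad\sum_\alpha\ell_n^{|\alpha|}M_\alpha\ninf{g_{n,\alpha}}<2^{-n},\qquad n\ge1,
\]
with $g_{n,\alpha}\in\D(\R^d)$. Set also $g_{0,0}=g_1$ and $g_{0,\alpha}=0$ for $\alpha\ne0$. For the fixed $\ell$ (for all $\ell>0$),
\begin{equation}\label{eq:double}
S_\ell:=\sum_{n=0}^\infty\sum_{\alpha}\ell^{|\alpha|}M_\alpha\ninf{g_{n,\alpha}}<\infty,
\end{equation}
because every inner sum has finitely many terms and $\ell\le\ell_n$ for all large $n$. Consequently, the series $f_\alpha:=\sum_{n=0}^\infty g_{n,\alpha}$ converge in $C_{0,\omega}(\R^d)$, and
\[
\sum_{\alpha\in\N^d}\ell^{|\alpha|}M_\alpha\ninf{f_\alpha}\le S_\ell.
\]
So the $f_\alpha$ are continuous and have the required limits and bounds.

Let $\varphi\in\DL{\ast}$. Then $\norm{\varphi}_\ell<\infty$ for the fixed $\ell$ (for some $\ell>0$), and for large $n$ we have $|\ev{f-g_n}{\varphi}|\le2^{-n-1}\norm{\varphi}_\ell$. Hence
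\[
\ev{f}{\varphi}=\lim_{n\to\infty}\ev{g_n}{\varphi}=\sum_{n=0}^\infty\sum_\alpha\ev{g_{n,\alpha}^{(\alpha)}}{\varphi}=\sum_{\alpha\in\N^d}\ev{f_\alpha^{(\alpha)}}{\varphi}.
\]
The interchange is justified by \eqref{eq:double}, as the absolute values of the terms add up to at most $S_\ell\norm{\varphi}_\ell$. This is the desired representation.

The series also converges in the strong topology of $\Bp$. Indeed,
\[
P(\varphi):=\sup_{\alpha\in\N^d}2^{|\alpha|}|\ev{f_\alpha^{(\alpha)}}{\varphi}|\le S_\ell\norm{\varphi}_{\ell/2}
\]
for the fixed $\ell$ (for all $\ell>0$). Thus $P$ is a continuous seminorm on $\DL{\ast}$, and the estimate $|\ev{f_\alpha^{(\alpha)}}{\varphi}|\le2^{-|\alpha|}P(\varphi)$ gives uniform convergence on bounded sets.
\end{proof}

\begin{remark}
The proof uses less than Theorem \ref{t:main} assumes. In the Roumieu case, Assumption \ref{assumption} served only to make $\omega$ continuous. With the definitions of Section \ref{sect-spaces}, the conclusion therefore holds for every positive sequence $M_p$ and every positive continuous $\omega$.

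In the Beurling case, the condition $(M.2)'$ on $M_p$ may be omitted. By \eqref{eq:translate}, the left-hand side of \eqref{eq:second} is also at most $(1+K)\ell^{|\alpha|}M_\alpha$, whence
\[
\sup_{\varphi\in U_\ell}\norm{\varphi-\varphi_\varepsilon}_{2\ell}\le\sup_{p\in\N}\,2^{-p}\min\Big\{1+K,\ \varepsilon Kd\ell\,\frac{M_{p+1}}{M_p}\Big\}\longrightarrow0,\qquad\varepsilon\to0^+.
\]
The proof of Proposition \ref{p:approx} then goes through with $2\ell$ in place of $H\ell$.
\end{remark}

\end{document}
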